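# A one-page proof of the Czerwinski–Pott bound for binary Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwinski and Pott proved that for $t\ge 6$ a Sidon set in $\mathbb F_2^t$ has at most $\lfloor\sqrt{2^{t+1}}+\frac12\rfloor-\lambda$ elements, where $\lambda\in\{0,1,2\}$ is defined by ten cases. We derive their theorem in full from one double count, using no result from coding theory. In a separate section we take the same count further and show that $\lambda$ can always be replaced by $2$.

## 1. Introduction

Throughout, a *pair* or *triple* is a set of two or three distinct elements. A set $S\subseteq\mathbb F_2^t$ is *Sidon* if distinct pairs in $S$ have distinct sums. Equivalently, no four distinct elements of $S$ sum to $0$. Put

$$N=2^t,\qquad q=\sqrt{2N},\qquad m=\lfloor q+\tfrac12\rfloor,\qquad \varepsilon=q+\tfrac12-m\in[0,1).$$

### Known results

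Counting pairs gives $|S|\le m$. Brouwer and Tolhuizen [1] sharpened the Johnson bound [5] for linear codes and obtained $|S|\le q-2$ for odd $t\ge7$. Czerwinski and Pott extended this to all $t\ge6$. To my knowledge theirs is the best general bound so far; see also [4].

**Theorem 1** (Czerwinski–Pott [3, Theorem 5.3]). *Let $t\ge6$, and define $\lambda$ as follows.*

| $m \bmod 6$ | $\lambda$ |
|:-:|:--|
| 0 | $0$ |
| 1 | $1$ |
| 2 | $2$ if $\varepsilon\le1-2^{-(t-4)/2}$; otherwise $1$ |
| 3 | $2$ |
| 4 | $2$ if $\varepsilon\le\frac12$; otherwise $1$ |
| 5 | $2$ if $\varepsilon\le1-2^{-(t-5)/2}$; $0$ if $\varepsilon>1-2^{-(t+7)/2}$; otherwise $1$ |

*Then every Sidon set in $\mathbb F_2^t$ has at most $n=m-\lambda$ elements, and there is no binary linear $[n,n-t,5]$ code. For odd $t$ we have $n=2^{(t+1)/2}-2$.*

In [3] the cases are indexed by writing $m-4=3a+b$ with $b\in\{0,1,2\}$. Odd $a$ with $b=0,1,2$ gives our rows $1,2,3$. Even $a$ with $b=0,1,2$ gives our rows $4,5,0$.

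The proof in [3] translates the problem into coding theory. It then quotes the Johnson bound and the Brouwer–Tolhuizen estimate for the number of codewords of weight five, and combines them in six separate computations, several with subcases. I know of no other proof.

### What is new

Sections 2 and 3 give a short, self-contained proof of Theorem 1. One double count replaces both quoted results, and one inequality replaces the six computations.

Two ideas are inherited. Triples with the same sum are disjoint; this underlies the Johnson bound and appears for Sidon sets in [2, §3]. Adding up these triples gives a parity constraint; this is the idea behind the sharpening in [1]. The simplification is to count the points that the triples *miss*, treating all points of $S$ alike, and to measure everything by the number of vectors outside $S+S$. All the resulting bounds are linear in $|S|$.

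This viewpoint also gives a stronger theorem, which appears to be new.

**Theorem 2.** *For $t\ge6$, every Sidon set in $\mathbb F_2^t$ has at most $m-2=\lfloor\sqrt{2^{t+1}}-\frac32\rfloor$ elements.*

Theorem 2 is proved in Section 4. The proof of Theorem 1 does not use it.

## 2. The double count

Let $S\subseteq\mathbb F_2^t$ be a Sidon set of size $s\ge7$, and let $\sigma$ be the sum of its elements. Call a vector outside $S+S$ a *hole*; note that $0$ is not a hole. Let $D$ be the set of holes and $d=|D|$. Then

$$N=1+\binom s2+d,\qquad\text{so}\qquad N-s=\binom{s-1}2+d.\tag{1}$$

For $x\notin S$, let $r(x)$ be the number of triples in $S$ with sum $x$, and let

$$L(x)=\{y\in S: x+y\in D\}.$$

A point of $L(x)$ lies in no triple with sum $x$. If $y\in S\setminus L(x)$, then $x+y$ is the sum of exactly one pair in $S$, and this pair avoids $y$ because $x\notin S$. So the triples with sum $x$ partition $S\setminus L(x)$. Taking sizes and sums gives

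$$|L(x)|=s-3r(x),\qquad \sum_{y\in L(x)}y=\sigma+r(x)\,x.\tag{2}$$

Each $y\in S$ lies in $L(x)$ for exactly $d$ vectors $x$, namely those of $y+D$, none of which is in $S$. Hence

$$\sum_{x\notin S}|L(x)|=sd.\tag{3}$$

**Lemma 3.** *The number of holes satisfies the following bounds.*

| $s\bmod 6$ | 1 | 2 | 3 | 4 | 5 |
|:-:|:-:|:-:|:-:|:-:|:-:|
| $d\ge$ | $2s-4$ | $\frac52(s-1)$ | $\frac32s$ | $2s-1$ | $s-1$ |

*Proof.* Write $s=3k+j$ with $j\in\{0,1,2\}$. Let $F$ be the number of $x\notin S$ with $r(x)=k$. These $x$ have $|L(x)|=j$, and all others have $|L(x)|\ge j+3$. So (3) gives $sd\ge(j+3)(N-s)-3F$. By (1), this is

$$(s-j-3)\,d\ \ge\ (j+3)\binom{s-1}2-3F.\tag{4}$$

*Suppose $k$ is odd,* so $s\equiv3,4,5\pmod 6$. If $r(x)=k$, then by (2) the $j$-element set $L(x)$ determines $x$. Hence $F\le\binom sj$. For $j=0,1,2$, the right side of (4) is therefore at least

$$(s-3)\cdot\tfrac32s,\qquad (s-4)(2s-1),\qquad (s-5)(s-1),$$

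respectively. Divide by $s-j-3$.

*Suppose $k$ is even and $j\ne0$,* so $s\equiv1,2\pmod6$. If $r(x)=k$, then by (2) the set $L(x)$ is a point ($j=1$) or a pair ($j=2$) with sum $\sigma$. There is at most one such set, and a point of it lies in $L(x)$ for only $d$ vectors $x$. Hence $F\le d$, and (4) gives $(s-j)d\ge(j+3)\binom{s-1}2$. Divide by $s-j$. ∎

## 3. Proof of Theorem 1

Subsets of Sidon sets are Sidon, so suppose that $S$ is Sidon of size exactly $s=m-\lambda+1$. Since $t\ge6$, we have $s\ge10$. By the definition of $\varepsilon$ and by (1),

$$q=s+\lambda-\tfrac32+\varepsilon,\qquad 2d+\tfrac74=q^2-(s-\tfrac12)^2.\tag{5}$$

If $\lambda=0$, then $q<s-\frac12$, so $d<0$, which is absurd.

If $\lambda=1$, then $q<s+\frac12$, so $d\le s-1$. Also $s=m\not\equiv0\pmod6$, so Lemma 3 forces $d=s-1$. Then $2^{t+1}=s(s+1)$, which is impossible.

If $\lambda=2$, then $s=m-1$, and in each case (5) contradicts Lemma 3:

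- For $s\equiv2\pmod 6$ we have $q<s+\frac32$, so $d\le2s<\frac52(s-1)$.
- For $s\equiv3\pmod 6$ we have $q\le s+1$, so $d<\frac32s$.
- For $s\equiv1,4\pmod 6$ we have $1-\varepsilon\ge2^{-(t-4)/2}>5/q$. Thus $q^2+10<(q+5/q)^2<(s+\frac32)^2$, so $d<2s-4$.

This proves the bound for Sidon sets.

In a $t\times n$ parity check matrix of an $[n,n-t,5]$ code, any four columns are linearly independent. The columns together with $0$ would thus form a Sidon set of size $n+1$, so there is no such code.

Finally, if $t$ is odd, then $m=q\equiv2$ or $4\pmod6$ and $\varepsilon=\frac12$, so $\lambda=2$. ∎

## 4. Proof of Theorem 2

By Theorem 1 we may assume that $t$ is even. Suppose that $S$ is Sidon of size $s=m-1\ge10$. Then $s+\frac12\le q<s+\frac32$, so the second identity in (5) gives

$$s\le d\le2s.\tag{6}$$

Since $N\equiv1\pmod3$, equation (1) also gives

$$3\mid d\quad\text{whenever } s\not\equiv2\pmod 3.\tag{7}$$

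If $s$ is odd, we replace $S$ by $S+\sigma$. This preserves $D$ and makes $\sigma=0$. We now exclude each residue of $s$ modulo $6$.

**Residues 2 and 4.** Lemma 3 is incompatible with (6) and (7).

**Residue 1.** Lemma 3, (6) and (7) force $d=2s-2$. By (1),

$$s(s+3)=2(N+1).$$

Since $s$ is odd and $N$ is a square, $-1$ is a square modulo every prime factor of $s$. Hence $s\equiv1\pmod4$. Then $4$ divides the left side but not the right side.

**Residue 3.** Every $|L(x)|$ is a multiple of $3$. By (2), $|L(x)|=0$ forces $x=0$, and $|L(x)|=3$ forces $L(x)$ to have sum $0$.

The triples in $S$ with sum $0$ are disjoint, so there are at most $s/3$ of them. For each such triple $T$, the set $V=T\cup\{0\}$ is a subspace of size four. If $L(x)=T$ and $x\notin D$, then the coset $x+V$ consists of three holes and the single non-hole $x$. So each $T$ accounts for at most $d/3$ vectors $x\notin D$.

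In total, at most $d+sd/9$ vectors $x$ have $|L(x)|=3$. Now (3) gives

$$sd\ge6(N-s)-6-3\left(d+\frac{sd}9\right).$$

By (1) this is $(4s-9)d\ge9s(s-3)$. With $d\le2s$ it yields $s\le9$, a contradiction.

**A graph for residues 0 and 5.** Fix a hole $z$; one exists by (6). Join distinct $y,y'\in S$ when $y+y'+z\in D$. Distinct edges give distinct holes other than $z$, so

$$\sum_{y\in S}\deg y\le2(d-1)<4s.\tag{8}$$

For $y\in S$ we have $y+z\notin S$, and $L(y+z)$ consists of $y$ and its neighbours. So (2) gives $\deg y=s-1-3r(y+z)$, and also:

$$\text{if } r(y+z)\text{ is odd, the neighbours of } y\text{ sum to }\sigma+z.\tag{9}$$

**Residue 0.** All degrees lie in $\{2,5,8,\dots\}$. Let $p$ be the number of vertices of degree $2$; by (8), $p\geq1$. Each such vertex $y$ has $r(y+z)=(s-3)/3$, which is odd. By (9) and the Sidon property, all of them have the same two neighbours. These two vertices each have degree at least $p$, and $p\le s-2$. Therefore

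$$2(d-1)\ge 2p+2p+5(s-2-p)\ge4(s-2).$$

By (6) and (7), $d=2s-3$ or $d=2s$. Then $2N=(s-1)(s+4)$ or $2N=(s+1)(s+2)$. Both products have an odd factor greater than $1$, a contradiction.

**Residue 5.** All degrees lie in $\{1,4,7,\dots\}$, so by (8) some vertex $y$ has degree $1$. Here $r(y+z)=(s-2)/3$ is odd, so by (9) the neighbour of $y$ is $\sigma+z=z$. Thus $z\in S$. As the hole $z$ was arbitrary and $d\ge s$, we get $D=S$.

It follows that $2N=s^2+s+2$, that $0\notin S$, and that every nonzero vector is the sum of exactly one pair in $S\cup\{0\}$.

Take a linear hyperplane, and say it contains $w$ points of $S\cup\{0\}$ and misses $w'$. Counting the vectors outside it gives $ww'=2^{t-1}$. Since $t-1$ is odd, $w$ and $w'$ are distinct powers of two. One is at least twice the other, so

$$(s+1)^2=(w+w')^2\ge\tfrac92ww'=\tfrac98(s^2+s+2).$$

This says $(s-2)(s-5)\le0$, a contradiction. ∎

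**Remarks.** As in Section 3, Theorem 2 excludes binary linear $[m-2,\,m-2-t,\,5]$ codes for all $t\ge6$. It improves Theorem 1 whenever $\lambda<2$. For example:

| $t$ | 12 | 14 | 18 | 22 |
|:--|:-:|:-:|:-:|:-:|
| Theorem 1 | 90 | 180 | 723 | 2895 |
| Theorem 2 | 89 | 179 | 722 | 2894 |

The values for $t=12,14$ were already known from code tables [3, Table 2]. Those for $t=18,22$ improve the bounds listed in [3] and [4].

The largest Sidon sets in $\mathbb F_2^5$ and $\mathbb F_2^6$ have $7$ and $9$ elements [3]. So Theorem 2 is sharp at $t=6$, and its hypothesis $t\ge6$ cannot be weakened to $t\ge5$.
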